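\documentclass[a4paper,leqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\B}{\mathbb{B}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\sh}[1]{\langle #1\rangle}
\DeclareMathOperator{\Hom}{Hom}

\title[A diamond lemma for the categorified root lattice]
{Garside metrics in type ADE, a diamond lemma, and the categorified root lattice}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Licata and Queffelec proved that the standard and dual Garside lengths of a braid of type ADE are measured by a $t$-structure and a baric structure on the homotopy category of projective zigzag modules. We give a short proof that treats both lengths at once. A diamond lemma reduces the theorem to a statement about one object and two generators of the monoid. That statement follows from a rank two computation in the standard case, and from Gabriel's theorem and Carter's lemma in the dual case. Normal forms are not used, and the existence of greatest common divisors is a consequence of the argument. We also deduce the Digne--Gobet conjecture in type ADE.
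\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section*{Introduction}

The length of an element of a Weyl group $W$ can be read from its action on roots. For the braid group $\B$ of $W$, the role of the root lattice is taken by the homotopy category $\K$ of projective modules over the zigzag algebra. The action of $\B$ on $\K$ was shown to be faithful by Khovanov--Seidel \cite{KS} in type A and by Brav--Thomas \cite{BT} in type ADE. Extensions are due to Jensen \cite{Je} and Nordskova--Volkov \cite{NV}.

Licata and Queffelec \cite{LQ} showed that this action also measures length, in two ways. Let $P$ be the sum of the indecomposable projective modules. Each term of the minimal complex of $\beta P$ has a \emph{level}, which comes from the canonical $t$-structure, and a \emph{baric degree}, which depends on a Coxeter element. Levels compute the word length of $\beta$ in the simple elements of the standard Garside structure, and baric degrees do the same for the dual structure \cite[Theorems 4.1 and 4.11]{LQ}. Both results are contained in Theorem~\ref{thm:main} below, whose core is the equivalence
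\[
\text{all terms of $\beta P$ have degree in $[p,q]$}
\iff \delta^p\preceq\beta\preceq\delta^q .
\]
Here ``degree'' means level or baric degree, and $\delta$ and $\preceq$ are the corresponding Garside element and prefix order.

The proof in \cite{LQ} follows the extreme slices of $\beta P$ along a greedy normal form, separately for the two structures. In the standard case this method goes back to \cite[Proposition 3.1]{BT}, a double induction with several cases. In the dual case, for which we know of no other proof, it needs formulas for the slices in terms of the lattice operations on noncrossing partitions.

We do not compute any slices of $\beta P$. Let $U$ be the nonnegative part of $\K$. Besides the fact that the generators of the monoid preserve $U$, we check one property:
\begin{quote}
\emph{an object that lies in $aU$ and $bU$, for two generators $a$ and $b$, lies in $mU$ for some common multiple $m$ of $a$ and $b$.}
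\end{quote}
A one-paragraph induction then shows that $\beta P\in U$ only if $\beta$ is positive. Since $\delta$ raises degrees by one, the equivalence above follows. The argument uses no normal forms and no ping pong, and it does not assume that either monoid is a lattice. Apart from elementary facts on Coxeter groups and complexes, its inputs are the existence of the braid action, the definition of the dual generators and their relations, Gabriel's theorem, and Carter's lemma on reflection length.

Several ingredients come from earlier work. The baric structure, the root complexes and Lemma~\ref{lem:delta} are from \cite{LQ}; we reprove what we use. Detecting a prefix of a braid by morphisms to or from a spherical object is the idea of \cite{BT}, adapted to the dual generators in \cite{LQ}. Our induction follows the pattern of Newman's diamond lemma \cite{Ne} and of Garside's proof of cancellativity \cite{Gar}. Related rank two inductions appear in H\'ee's work on the Lawrence--Krammer--Paris representation \cite{He} and in \cite[Lemma 3.2]{LQ}. Mizuno--Yang \cite{MY} relate the standard order on $\B$ to the order on silting objects. Proposition~\ref{prop:dual} is suggested by the Ingalls--Thomas bijection between wide subcategories and noncrossing partitions \cite{IT}, although it does not use it.

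The paper is organized as follows.
\begin{itemize}
\item Section~\ref{sec:braids} introduces the two monoids and proves the diamond lemma.
\item Section~\ref{sec:zigzag} describes $\K$, its two filtrations and the braid action.
\item Section~\ref{sec:diamonds} verifies the hypotheses of the diamond lemma.
\item Section~\ref{sec:metrics} proves the main theorem.
\item Section~\ref{sec:DG} applies it to the conjecture of Digne and Gobet.
\end{itemize}

\section{Braid groups and their positive monoids}\label{sec:braids}

\subsection{Weyl groups and reflection length}

Let $\Gamma$ be a Dynkin diagram of type ADE, with Weyl group $W$, simple reflections $s_i$ and simple roots $\alpha_i$. Fix a product $c$ of all the simple reflections, and number the vertices so that $c=s_1\cdots s_n$. The braid group $\B$ has Artin generators $\sigma_i$. Define homomorphisms $\pi\colon\B\to W$ and $\ell\colon\B\to\Z$ by $\pi(\sigma_i)=s_i$ and $\ell(\sigma_i)=1$.

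Let $T$ be the set of reflections, $\alpha_t$ the positive root of $t\in T$, and $l_T$ the word length on $W$ with respect to $T$. Write $u\le w$ if $l_T(u)+l_T(u^{-1}w)=l_T(w)$. As $T$ is closed under conjugation, $u\le w$ implies $u^{-1}w\le w$.

Carter's lemma \cite[Lemma 3]{Ca} says that a word in $T$ is reduced if and only if its roots are linearly independent. Hence, for a reduced word $w=t_1\cdots t_k$ and $t\in T$,
\begin{equation}\label{eq:carter}
\alpha_t\in\operatorname{span}(\alpha_{t_1},\dots,\alpha_{t_k})\implies t\le w.
\end{equation}
Indeed, $tt_1\cdots t_k$ is then not reduced, so $l_T(tw)=k-1$ by parity.

\subsection{The standard and dual monoids}

We treat two cases in parallel. Each has a set of \emph{atoms} in $\B$ and an element $\delta\in\B$.

In the \emph{standard case}, the atoms are the $\sigma_i$. We write $\sigma_w$ for the positive lift of $w\in W$, and $\delta=\Delta$ is the lift of the longest element $w_0$.

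In the \emph{dual case}, $\delta=\gamma=\sigma_1\cdots\sigma_n$, and the atoms are the braids
\begin{equation}\label{eq:atoms}
\mu\sigma_i\mu^{-1},\qquad \mu=\gamma^k\sigma_1\cdots\sigma_{i-1},\quad k\in\Z,\ 1\le i\le n.
\end{equation}
We use the usual description of these generators (\cite{Be}; see \cite[Section 3]{DG}). The map $\pi$ sends them bijectively onto $T$, and $\tau_t$ denotes the atom over $t$. Every $t\in T$ satisfies $t\le c$. If $t_1\cdots t_k$ is a reduced word for $w\le c$, then $\tau_w=\tau_{t_1}\cdots\tau_{t_k}$ depends only on $w$, and $\tau_c=\gamma$.

In either case, let $M\subset\B$ be the monoid generated by the atoms, and write $x\preceq y$ if $x^{-1}y\in M$. The atoms generate $\B$, conjugation by $\delta$ permutes them, and each atom $a$ satisfies $\ell(a)=1$ and $a\preceq\delta$. It follows that $\preceq$ is a partial order, invariant under left multiplication by $\B$ and right multiplication by $\delta^{\pm1}$. It also follows that, for every $\beta\in\B$, we have $\delta^N\beta\in M$ for all large $N$.

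A braid $x$ is \emph{simple} if $1\preceq x\preceq\delta$. A word in the atoms representing $\delta$ projects to a reduced word in $W$. So the simple braids are the $\sigma_w$ with $w\in W$ in the standard case, and the $\tau_w$ with $w\le c$ in the dual case. If $x$ is simple, so are $\delta^{\pm1}x\delta^{\mp1}$ and $\delta x^{-1}$.

\subsection{A diamond lemma}

Let $\B$ act on a set, and let $U$ be a subset of that set. Call $X\in U$ \emph{primitive} if $X\notin aU$ for every atom $a$.

\begin{lemma}\label{lem:diamond}
Assume that, for all atoms $a$ and $b$,
\begin{itemize}
\item[(A)] $aU\subset U$;
\item[(B)] each element of $aU\cap bU$ lies in $mU$ for some $m\in M$ with $a,b\preceq m$.
\end{itemize}
If $X$ is primitive, then for all $x,y\in\B$,
\[
xX\in yU\iff y\preceq x.
\]
\end{lemma}

\begin{proof}
If $y\preceq x$, then $y^{-1}xX\in U$ by (A). For the converse, multiply on the left by a power of $\delta$ so that $x,y\in M$. We induct on $\ell(x)$, for all $y\in M$ at once.

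If $y=1$ there is nothing to prove. Otherwise choose an atom $a\preceq y$. Then $xX\in aU$, so $x\ne1$ because $X$ is primitive. Choose an atom $b\preceq x$. Now $xX\in aU\cap bU$, and (B) gives $m\succeq a,b$ with $xX\in mU$. The induction hypothesis for the pair $(b^{-1}x,b^{-1}m)$ gives $m\preceq x$, and so $a^{-1}x\in M$. The induction hypothesis for $(a^{-1}x,a^{-1}y)$ now gives $y\preceq x$.
\end{proof}

\section{Complexes over the zigzag algebra}\label{sec:zigzag}

\subsection{The algebra and its gradings}

Our conventions agree with those of \cite{LQ}. Orient each edge of $\Gamma$ towards its smaller vertex. For adjacent $i,j$, put $\epsilon_{ij}=0$ if $i>j$ and $\epsilon_{ij}=1$ if $i<j$. The zigzag algebra $A$ is the bigraded $\C$-algebra with the following basis:
\begin{itemize}
\item orthogonal idempotents $e_i$, of bidegree $(0,0)$;
\item arrows $x_{ij}\in e_iAe_j$ for adjacent $i,j$, of bidegree $(1,\epsilon_{ij})$;
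\item loops $z_i\in e_iAe_i$, of bidegree $(2,1)$.
\end{itemize}
We have $x_{ij}x_{ji}=z_i$, and all other products of two arrows or loops vanish.

Put $P_i=Ae_i$ and $P=\bigoplus_iP_i$. Let $\K$ be the bounded homotopy category of finitely generated bigraded projective $A$-modules. A \emph{shift} is a functor $\theta=\sh{k}\{l\}[m]$, where $\sh{k}\{l\}$ raises bidegrees by $(k,l)$ and $[m]$ is the homological shift. Right multiplication by an element of $e_iAe_j$ of bidegree $(d,e)$ is a map $P_i\to P_j\sh{-d}\{-e\}$.

A complex is \emph{minimal} if its differential involves only arrows and loops. Deleting contractible summands turns any complex into a minimal one, unique up to isomorphism of complexes. The \emph{terms} of an object are the summands $\theta P_i$ of the chain modules of its minimal complex. An object is \emph{built from} a family of objects if it is obtained from them by finitely many extensions. Every object is built from its terms.

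\subsection{The $t$-structure and the baric structure}

The shift $\theta=\sh{k}\{l\}[m]$, and likewise a term $\theta P_i$, has \emph{level} $m-k$ and \emph{baric degree} $-l$. For an interval $I\subset\Z$, let $\K^I$ (respectively $\K_I$) consist of the objects all of whose terms have level (respectively baric degree) in $I$. These subcategories give the canonical $t$-structure and the baric structure, with hearts $\K^0$ and $\K_0$.

To treat both together, let the \emph{height} $h$ be the level in the standard case and the baric degree in the dual case. Write $\cH_I$ for $\K^I$ or $\K_I$ accordingly. This subcategory is closed under extensions and summands, and consists of the objects built from the $\theta P_i$ with $h(\theta)\in I$.

\begin{lemma}\label{lem:orth}
Every $X\in\K$ lies in a triangle $X_{\ge p}\to X\to X_{<p}\to$, in which $X_{\ge p}$ and $X_{<p}$ consist of the terms of $X$ of height $\ge p$ and $<p$. Moreover
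\[
X\in\cH_{\ge p}\iff\Hom(X,\cH_{<p})=0,\qquad
X\in\cH_{<p}\iff\Hom(\cH_{\ge p},X)=0.
\]
\end{lemma}

\begin{proof}
A component of a chain map, given by an element of bidegree $(d,e)$, raises the level by $d$ and the baric degree by $e$. So $\Hom(\cH_{\ge p},\cH_{<p})=0$. A component of a minimal differential raises them by $d-1\ge0$ and $e\ge0$. So the terms of height $\ge p$ form a subcomplex, which gives the triangle.

If $X\to X_{<p}$ vanishes, then $X_{<p}$ is a summand of $X_{\ge p}[1]\in\cH_{\ge p}$, hence zero. If $X_{\ge p}\to X$ vanishes, then $X_{\ge p}$ is a summand of $X_{<p}[-1]\in\cH_{<p}$, hence zero.
\end{proof}

\subsection{The action of the braid group}

By \cite{KS,HK}, the group $\B$ acts on $\K$, up to isomorphism, by exact autoequivalences that commute with shifts. The braids $\sigma_i$ and $\sigma_i^{-1}$ act by tensoring with
\[
\underline{A}\to Ae_i\otimes e_iA\sh{-2}\{-1\}
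\qquad\text{and}\qquad
Ae_i\otimes e_iA\to\underline{A}.
\]
The underlined term is in homological degree $0$. The first map sends $1$ to $e_i\otimes z_i+z_i\otimes e_i+\sum_jx_{ji}\otimes x_{ij}$, and the second is multiplication. Thus $\sigma_iP_j\cong P_j$ for distinct nonadjacent $i,j$, and
\begin{equation}\label{eq:action}
\begin{aligned}
\sigma_iP_i&\cong P_i\sh{-2}\{-1\}[-1],\\
\sigma_iP_j&\cong\bigl(\underline{P_j}\to P_i\sh{-1}\{-\epsilon_{ji}\}\bigr)&&\text{for adjacent }i,j,\\
\sigma_i^{-1}P_j&\cong\bigl(P_i\sh{1}\{\epsilon_{ij}\}\to\underline{P_j}\bigr)&&\text{for adjacent }i,j.
\end{aligned}
\end{equation}
The shift in the first line has level $1$ and baric degree $1$. For adjacent $i,j$, the objects $\sigma_jP_i$ and $\sigma_i^{-1}P_j$ differ by a shift of level $0$. We obtain:
\begin{itemize}
\item[(R)] For $i\ne j$, the object $\sigma_iP_j$ is built from level $0$ shifts of $P_i$ and $P_j$. If $i,j$ are adjacent, then $\sigma_i\sigma_jP_i$ is a level $0$ shift of $P_j$.
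\end{itemize}

For $\beta\in\B$, let $h_-(\beta)$ and $h_+(\beta)$ be the least and greatest heights of a term of $\beta P$. Since objects are built from their terms,
\begin{equation}\label{eq:spread}
\beta\cH_I\subset\cH_{I+[h_-(\beta),\,h_+(\beta)]}.
\end{equation}
In particular, $[h_-(\beta),h_+(\beta)]$ is the smallest interval $I$ with $\beta\cH_0\subset\cH_I$. By Lemma~\ref{lem:orth}, $\beta\cH_{\ge0}\subset\cH_{\ge p}$ is equivalent to $\beta^{-1}\cH_{<p}\subset\cH_{<0}$. Therefore
\begin{equation}\label{eq:inverse}
h_+(\beta^{-1})=-h_-(\beta).
\end{equation}

\begin{lemma}\label{lem:delta}
We have $\delta\cH_I=\cH_{I+1}$ for every interval $I$.
\end{lemma}

\begin{proof}
By \eqref{eq:spread} and \eqref{eq:inverse}, it suffices to show that $\delta P_i\in\cH_1$ for all $i$.

\emph{Standard case.} We claim that $\sigma_wP_i\in\K^0$ whenever $s_i$ is not a right descent of $w$. We induct on the length of $w$, as in the usual proof that $w\alpha_i$ is positive \cite[\S5.4]{Hu}. If $w\ne1$, choose a right descent $s_j$. Write $w=uv$, with $u$ the shortest element of the coset $w\langle s_i,s_j\rangle$, so that $\sigma_w=\sigma_u\sigma_v$. Either $v=s_j$, or $v=s_is_j$ with $i,j$ adjacent. By (R), $\sigma_wP_i$ is built from level $0$ shifts of $\sigma_uP_i$ and $\sigma_uP_j$, which lie in $\K^0$ by induction. This proves the claim, and then $\Delta P_i=\sigma_{w_0s_i}\sigma_iP_i\in\K^1$.

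\emph{Dual case.} Apply $\sigma_n,\dots,\sigma_1$ to $P_i$ in turn. By \eqref{eq:action} and descending induction on $j$, the object $\sigma_j\cdots\sigma_nP_i$ is built from baric degree $1$ shifts of the $P_k$ with $k\ge j$, together with $P_i$ itself as long as $j>i$. For $j=1$ this gives $\gamma P_i\in\K_1$.
\end{proof}

\subsection{Root complexes and twists}

Define the \emph{class} $[X]$ of an object by summing $(-1)^{m-k}\alpha_i$ over its terms $P_i\sh{k}\{l\}[m]$. Define $[X]_0$ in the same way, using only the terms with $l=0$. Both are additive on triangles, and \eqref{eq:action} shows that $[\beta X]=\pi(\beta)[X]$.

As $\Gamma$ is a tree, there are integers $d_i$ with $d_j=d_i-1$ for each oriented edge $i\to j$. A representation $V=(V_i,f_{ij})$ of the oriented diagram gives a minimal complex
\[
F(V)=\bigoplus_iP_i\sh{d_i}[d_i]\otimes V_i\ \in\ \K^0\cap\K_0,
\qquad \partial=\sum_{i\to j}x_{ij}\otimes f_{ij}.
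\]
Its class is the dimension vector of $V$. By Gabriel's theorem \cite{Gab}, the dimension vector is a bijection from isomorphism classes of indecomposable representations to positive roots. The \emph{root complex} $C_t$ is $F(V)$ for the indecomposable $V$ of dimension vector $\alpha_t$.

\begin{lemma}\label{lem:gabriel}
Every object of $\K_0$ is a direct sum of baric degree $0$ shifts of root complexes.
\end{lemma}

\begin{proof}
Write its minimal complex as $\bigoplus P_i\sh{k}[m]\otimes V_i^{k,m}$. The differential involves only the arrows $x_{ij}$ with $i\to j$, so it is given by linear maps $V_i^{k,m}\to V_j^{k-1,m-1}$. For each $(k,m)$, the spaces $V_i^{k+d_i,m+d_i}$ therefore form a representation $V(k,m)$, and the complex is the direct sum of the $F(V(k,m))\sh{k}[m]$. Now decompose each $V(k,m)$ into indecomposables.
\end{proof}

To each atom $a$ we attach an object $C_a\in\cH_0$. In the standard case $C_{\sigma_i}=P_i$, and in the dual case $C_{\tau_t}=C_t$.

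\begin{lemma}\label{lem:twist}
For every atom $a$, the object $aC_a$ is a height $1$ shift of $C_a$. For every $X\in\K$ there is a triangle
\begin{equation}\label{eq:twist}
N[-1]\to aX\to X\to N,\qquad
N=\bigoplus_\theta\Hom(X,\theta C_a)^*\otimes\theta C_a,
\end{equation}
where $\theta$ runs over all shifts.
\end{lemma}

\begin{proof}
First consider $\sigma_i$ and $P_i$. The first claim is in \eqref{eq:action}. By definition there is a triangle as above, with $N=P_i\otimes e_iX\sh{-2}\{-1\}$. The coefficient of $z_i$ in a product is a perfect pairing $e_iAe_j\times e_jAe_i\to\C$. It identifies $e_iX\sh{-2}\{-1\}$ with the dual of the complex of all module maps from $X$ to $P_i$. Replacing this complex of vector spaces by its cohomology gives the stated form of $N$.

Both claims then hold for $\mu\sigma_i\mu^{-1}$ and any shift of $\mu P_i$, for every $\mu\in\B$. Let $\tau_t=\mu\sigma_i\mu^{-1}$ be as in \eqref{eq:atoms}. By \eqref{eq:action} we have $\sigma_1\cdots\sigma_{i-1}P_i\in\K_0$, so $\mu P_i\in\K_k$ by Lemma~\ref{lem:delta}. This object is indecomposable, of class $\pi(\mu)\alpha_i=\pm\alpha_t$. By Lemma~\ref{lem:gabriel} it is a shift of $C_t$.
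\end{proof}

\section{Categorical diamonds}\label{sec:diamonds}

We apply Lemma~\ref{lem:diamond} to the action of $\B$ on isomorphism classes of objects of $\K$, with
\[
U=\cH_{\ge0}.
\]

\subsection{Removing one atom}

Write $X\perp Y$ if $\Hom(X,\theta Y)=0$ for all shifts $\theta$ of height $0$. This relation is invariant under $\B$. For fixed $X$, the objects $Y$ with $X\perp Y$ are closed under extensions, summands and shifts of height $0$.

\begin{lemma}\label{lem:atom}
Condition \textup{(A)} holds, and $P$ is primitive. For $X\in U$ and an atom $a$,
\[
X\in aU\iff X\perp C_a.
\]
\end{lemma}

\begin{proof}
In the standard case, (A) follows from \eqref{eq:action} and \eqref{eq:spread}. In the dual case, let $X\in U$. By Lemma~\ref{lem:orth}, only shifts with $h(\theta)\ge0$ contribute to $N$ in \eqref{eq:twist}. Since $[-1]$ has baric degree $0$, we get $N[-1]\in U$, and so $aX\in U$.

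In both cases $a^{-1}C_a$ is a nonzero object of $\cH_{-1}$. So $a^{-1}U\not\subset U$, and $a^{-1}P\notin U$ by \eqref{eq:spread}. Thus $P$ is primitive.

If $a^{-1}X\in U$, then $a^{-1}X\perp a^{-1}C_a$ by Lemma~\ref{lem:orth}, so $X\perp C_a$. Conversely, if $X\in U$ and $X\perp C_a$, then only shifts with $h(\theta)\ge1$ contribute to $N$. Hence $a^{-1}N\in U$, and the triangle $X\to a^{-1}X\to a^{-1}N\to$ gives $a^{-1}X\in U$.
\end{proof}

\subsection{Standard diamonds and the $t$-structure}

\begin{prop}\label{prop:standard}
Condition \textup{(B)} holds in the standard case.
\end{prop}

\begin{proof}
Let $X\in\sigma_iU\cap\sigma_jU$, where we may assume $i\ne j$. We use Lemma~\ref{lem:atom} repeatedly. We have $X\perp P_i$ and $X\perp P_j$, so $X\perp\sigma_iP_j$ by (R). Thus $\sigma_i^{-1}X\in U$ and $\sigma_i^{-1}X\perp P_j$, which gives $X\in\sigma_i\sigma_jU$. If $i,j$ are not adjacent, take $m=\sigma_i\sigma_j=\sigma_j\sigma_i$.

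If they are adjacent, (R) also gives $X\perp\sigma_i\sigma_jP_i$. In the same way $X\in mU$ for $m=\sigma_i\sigma_j\sigma_i=\sigma_j\sigma_i\sigma_j$.
\end{proof}

\subsection{Dual diamonds and the baric structure}

\begin{lemma}\label{lem:span}
Let $w\le c$ and $t\in T$. If $\tau_w^{-1}C_t\in\K_{<0}$, then $t\le w$.
\end{lemma}

\begin{proof}
By \eqref{eq:twist}, $[\tau_rY]_0-[Y]_0\in\Z\alpha_r$ for all $Y\in\K$ and $r\in T$. For $Y=\tau_w^{-1}C_t$ we have $[Y]_0=0$ and $[\tau_wY]_0=\alpha_t$. So $\alpha_t$ lies in the span of the roots of a reduced word for $w$, and \eqref{eq:carter} applies.
\end{proof}

\begin{prop}\label{prop:dual}
Condition \textup{(B)} holds in the dual case.
\end{prop}

\begin{proof}
Let $X\in U$. Among the $w\le c$ with $X\in\tau_wU$, choose one of greatest reflection length. We show that $X\in\tau_tU$ implies $t\le w$. Then $m=\tau_w$ satisfies (B).

Write $c=wv$, so that $\gamma=\tau_w\tau_v$. By (A), \eqref{eq:spread} and \eqref{eq:inverse}, the braids $\tau_w^{-1}$ and $\tau_v^{-1}$ preserve $\K_{\le0}$ and $\K_{<0}$. Put
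\[
X'=\tau_w^{-1}X\in U,\qquad Y=\tau_w^{-1}C_t\in\K_{\le0},
\]
and consider the following property of an object $Z$:
\begin{equation}\label{eq:star}
X'\perp Z\qquad\text{and}\qquad\tau_v^{-1}Z\in\K_{<0}.
\end{equation}
It is stable under extensions, summands and shifts of baric degree $0$. It holds for every object of $\K_{<0}$. It also holds for $Y$, because $X\perp C_t$ and $\tau_v^{-1}Y=\gamma^{-1}C_t\in\K_{-1}$. By the triangle $Y_{<0}[-1]\to Y_{\ge0}\to Y\to$, it holds for $Y_{\ge0}\in\K_0$.

Suppose that $Y_{\ge0}\ne0$. By Lemma~\ref{lem:gabriel}, some root complex $C_r$ then satisfies \eqref{eq:star}. The first condition gives $X\in\tau_w\tau_rU$, by Lemma~\ref{lem:atom}. The second gives $r\le v$, by Lemma~\ref{lem:span}. So $wr\le c$, $l_T(wr)=l_T(w)+1$ and $\tau_{wr}=\tau_w\tau_r$. This contradicts the choice of $w$.

Hence $Y\in\K_{<0}$, and $t\le w$ by Lemma~\ref{lem:span}.
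\end{proof}

\section{Word-length metrics from heights}\label{sec:metrics}

Everything in this section applies to both cases. A \emph{positive letter} is a nontrivial simple braid, and a \emph{negative letter} is the inverse of one. A \emph{geodesic} for $\beta$ is a shortest word in these letters that represents $\beta$. Put
\[
\cL(\beta)=\max(h_+(\beta),0)+\max(-h_-(\beta),0).
\]

\begin{theorem}[Licata--Queffelec]\label{thm:main}
Let $\beta\in\B$.
\begin{enumerate}
\item For integers $p\le q$, we have $\beta P\in\cH_{[p,q]}$ if and only if $\delta^p\preceq\beta\preceq\delta^q$. Also, $\beta\cH_{\ge0}\subset\cH_{\ge0}$ if and only if $\beta\in M$.
\item Every geodesic for $\beta$ has exactly $\max(h_+(\beta),0)$ positive letters and exactly $\max(-h_-(\beta),0)$ negative letters.
\item The greatest number of letters $\delta$ in a geodesic for $\beta$ is $\max(h_-(\beta),0)$. The greatest number of letters $\delta^{-1}$ is $\max(-h_+(\beta),0)$.
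\end{enumerate}
In particular, $(\beta_1,\beta_2)\mapsto\cL(\beta_2^{-1}\beta_1)$ is a metric on $\B$, and it is the word metric for the simple braids and their inverses.
\end{theorem}

\begin{remark}
The numbers $h_+$ and $-h_-$ are those denoted by $\cL^\gamma_\pm$ and $\cL'_\pm$ in \cite{LQ}. In the March 2017 version of that paper, the count in (3) is stated for every geodesic. It has to be read as a maximum. For example, $\Delta\cdot\sigma_1=(\sigma_2\sigma_1)(\sigma_2\sigma_1)$ in type $A_2$, and $\gamma\cdot\sigma_1=(\sigma_1\sigma_2)(\sigma_1\sigma_3)$ in type $A_3$.
\end{remark}

\subsection{Prefixes}

By Section~\ref{sec:diamonds}, Lemma~\ref{lem:diamond} applies to the primitive object $P$. So for all $x,y\in\B$,
\begin{equation}\label{eq:prefix}
xP\in yU\iff y\preceq x.
\end{equation}
To pass from the order to word length we need one fact of Garside theory. It is classical, but it too follows from the diamond lemma.

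\begin{lemma}\label{lem:gcd}
Any two braids have a greatest lower bound for $\preceq$. If $k\ge0$ and $1\preceq x\preceq\delta^k$, then $x$ is a product of $k$ simple braids.
\end{lemma}

\begin{proof}
The common lower bounds of two braids $x,y$ form a nonempty set on which $\ell$ is bounded above. Choose one, $d$, with $\ell(d)$ maximal. By \eqref{eq:prefix}, the common lower bounds are the $g$ for which $X=xP\oplus yP$ lies in $gU$. So $d^{-1}X$ is primitive, and Lemma~\ref{lem:diamond} shows that $X\in gU$ implies $g\preceq d$.

For the second claim we induct on $k$, the case $k=0$ being clear. For $k\ge1$, let $d$ be the greatest lower bound of $x$ and $\delta$. It is simple. The braid $x\delta^{1-k}$ is also a lower bound of $x$ and $\delta$, so $x\delta^{1-k}\preceq d$. Thus $1\preceq d^{-1}x\preceq\delta^{k-1}$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}

By Lemma~\ref{lem:delta}, $\cH_{\ge p}=\delta^pU$. So \eqref{eq:prefix} says that $h_-(\beta)\ge p$ if and only if $\delta^p\preceq\beta$. Together with \eqref{eq:inverse}, this gives
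\[
h_+(\beta)\le q\iff\delta^q\beta^{-1}\in M\iff\beta^{-1}\delta^q\in M\iff\beta\preceq\delta^q.
\]
This proves (1); for its second sentence, take $p=0$ and use \eqref{eq:spread}.

Now put $p=h_-(\beta)$ and $q=h_+(\beta)$. Consider a word for $\beta$ with $k$ positive letters, $k'$ of them equal to $\delta$, and $l$ negative letters, $l'$ of them equal to $\delta^{-1}$. Applying (1) and \eqref{eq:spread} to each letter gives
\begin{equation}\label{eq:count}
k'-l\le p,\qquad q\le k-l'.
\end{equation}
Hence $k\ge\max(q,0)$ and $l\ge\max(-p,0)$.

These two bounds are attained together. By (1), $1\preceq\beta\delta^{-p}\preceq\delta^{q-p}$, so Lemma~\ref{lem:gcd} gives
\[
\beta=x_1\cdots x_{q-p}\,\delta^p
\]
with each $x_i$ simple. If $p\ge0$, this is a product of $q$ simple braids, at least $p$ of them equal to $\delta$. If $p<0$, move $\min(-p,q-p)$ of the factors $\delta^{-1}$ to the left, conjugating the simple braids they pass, and merge each with a different simple factor. Each merged factor $x\delta^{-1}$ is the inverse of a simple braid. The result has $\max(q,0)$ simple factors and $-p$ inverses of simple braids, at least $\max(-q,0)$ of them equal to $\delta^{-1}$. By the lower bounds, no factor is trivial. This proves (2), and with it the statement on metrics.

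For a geodesic, (2) and \eqref{eq:count} give $k'\le p+l=\max(p,0)$ and $l'\le k-q=\max(-q,0)$. The geodesic just constructed attains both bounds, which proves (3). \qed

\subsection{Consequences}

\begin{corollary}
The action of $\B$ on $\K$ is faithful. The standard and dual monoids, defined by their presentations, embed in $\B$.
\end{corollary}

\begin{proof}
If $\beta P\cong P$, then $1\preceq\beta\preceq1$, so $\beta=1$.

Let $\widetilde M$ be the presented monoid. In the standard case its relations are the braid relations. In the dual case they identify all reduced words for each $w\le c$ \cite[Theorem 2.1.4]{Be}. So the elements $m$ in Propositions~\ref{prop:standard} and~\ref{prop:dual} are common multiples of $a$ and $b$ already in $\widetilde M$. The induction in Lemma~\ref{lem:diamond} can therefore be run in $\widetilde M$, reading $b^{-1}x$ as any $x'$ with $x=bx'$, and similarly for the other quotients. For $x,y\in\widetilde M$, it shows that $xP\in yU$ implies $x=yz$ for some $z\in\widetilde M$. If $x$ and $y$ have the same image in $\B$, then $\ell(z)=0$, so $x=y$.
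\end{proof}

\section{Comparing the two metrics: the Digne--Gobet conjecture}\label{sec:DG}

Digne and Gobet proved the following statement outside type D and conjectured it in type D \cite[Conjecture 8.7]{DG}. It was settled in \cite[Theorem 5.1]{LQ} and by Baumeister--Gobet \cite{BG}. Proofs through sortable elements were later given by Gobet \cite{Go} and Defant--Williams \cite{DW}. We deduce it from Theorem~\ref{thm:main} by splitting off a smallest root.

\begin{theorem}
For every $w\le c$ there are $u,v\in W$ with $\tau_w=\sigma_u\sigma_v^{-1}$.
\end{theorem}

\begin{proof}
Call a shift \emph{small} if its level is $-1$, $0$ or $1$. If $X,Y\in\K^0$ and $\Hom(X,\theta Y)\ne0$, then $\theta$ has level $0$, $1$ or $2$, since these are the first degrees that occur in $A$. So \eqref{eq:twist} gives:
\begin{itemize}
\item[(S)] For $X\in\K^0$, the object $\tau_tX$ is built from $X$ and small shifts of $C_t$.
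\end{itemize}

We show by induction on $l_T(w)$ that $\tau_wP$ is built from $P$ and small shifts of the $C_r$ with $r\le w$. This is clear for $w=1$. Otherwise, choose a reflection $t\le w$ for which the sum of the coefficients of $\alpha_t$ is least, and write $w=tw'$. By (S) and the induction hypothesis for $w'$, it suffices to prove the following for each reflection $r\le w'$: we have $trt\le w$, and $\tau_tC_r$ is a level $0$ shift of $C_{trt}$.

The product $tr=(trt)t$ has reflection length $2$, and $tr\le w$. So $trt\le w$, and $\tau_t\tau_r$ is simple. The dual case of Theorem~\ref{thm:main} gives $\tau_t\tau_rC_r\in\K_{\le1}$, that is, $\tau_tC_r\in\K_{\le0}$. With (A) we get $\tau_tC_r\in\K_0$. This object is indecomposable, of class $t\alpha_r$, so it is $\theta C_{trt}$ for some shift $\theta$ by Lemma~\ref{lem:gabriel}. By (S), $\theta$ is small.

Now $t\alpha_r=\alpha_r-(\alpha_r,\alpha_t)\alpha_t$, where $(\alpha_r,\alpha_t)\le1$ because $r\ne t$. Since $r\le w$, the choice of $t$ shows that the coefficients of $t\alpha_r$ have nonnegative sum. So $t\alpha_r$ is the positive root $\alpha_{trt}$. Comparing classes, the level of $\theta$ is even, hence $0$. This completes the induction.

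It follows that $\tau_wP\in\K^{[-1,1]}$. The standard case of Theorem~\ref{thm:main} gives $\Delta^{-1}\preceq\tau_w\preceq\Delta$. By Lemma~\ref{lem:gcd}, $\tau_w\Delta=x_1x_2$ for standard simple braids $x_1,x_2$. Thus $\tau_w=x_1(\Delta x_2^{-1})^{-1}$, as required.
\end{proof}

\end{document}
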